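\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Neumann controllability of KdV at all lengths]{Local controllability of the Korteweg--de Vries equation with Neumann boundary conditions: all lengths and all constant states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the KdV equation on $(0,L)$ with $u_{xx}(0)=u_{xx}(L)=0$ and the single control $u_x(L)$. For every length $L$ and every constant state $\beta$, we decide whether the system is locally exactly controllable with small $L^2$ controls, both in small time and in large time. There are three cases. At some critical lengths, and at every length when $\beta=-1$, a high-frequency cubic interaction gives controllability in every time. When $L\sqrt{1+\beta}\in\{\pi,2\pi\}$, controllability fails in every time. At the remaining critical lengths there is a finite positive minimal time.
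\end{abstract}
\maketitle

\section{Introduction}

We study the control system
\begin{equation}\label{kdv}
u_t+u_x+uu_x+u_{xxx}=0,\qquad u_{xx}(0,t)=u_{xx}(L,t)=0,\qquad u_x(L,t)=h(t),
\end{equation}
with $h\in L^2(0,T)$ and real solutions $u\in C([0,T];L^2(0,L))\cap L^2(0,T;H^1(0,L))$. Every constant $\beta$ is a steady state. We say that $\mathrm{LC}(T)$ holds at $(\beta,L)$ if for every $\eta>0$ there is $\delta>0$ such that, whenever $\|u_0-\beta\|_{L^2}+\|u_T-\beta\|_{L^2}\le\delta$, some solution with $\|h\|_{L^2(0,T)}\le\eta$ joins $u_0$ to $u_T$ in time $T$. By continuity of the uncontrolled flow, $\mathrm{LC}(T)$ implies $\mathrm{LC}(T')$ for $T'>T$.

For $\beta>-1$ put
\[
\kappa=\frac{L\sqrt{1+\beta}}{\pi}.
\]
We call $(\beta,L)$ \emph{critical} if $\beta=-1$, or if $\beta>-1$ and either $\kappa\in\N^*$ or $\frac34\kappa^2=k^2+kl+l^2$ with $k,l\in\N^*$.

\subsection*{Previous results}
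Caicedo, Capistrano-Filho and Zhang \cite{CCZ} proved that the linearized system is controllable exactly at the noncritical pairs. They deduced that $\mathrm{LC}(T)$ holds there for all $T>0$, and left the critical pairs open. Capistrano-Filho and da Silva \cite{CS} state local exact controllability in every time at all critical pairs with $\beta\ne-1$. Their statement puts no bound on the control. To our knowledge, no nonlinear obstruction was known for \eqref{kdv}, and the case $\beta=-1$ was open.

More is known for Rosier's system \cite{Ros}, in which $u(0)=u(L)=0$ replaces the conditions on $u_{xx}$. Power series expansions were introduced there by Coron and Cr\'epeau \cite{CC}, and used in large time by Cerpa \cite{Cer} and Cerpa--Cr\'epeau \cite{CeCr}. Small-time obstructions are due to Coron--Koenig--Nguyen \cite{CKN} and Niu--Xiang \cite{NX}. The recent preprint of Zhuo and Liu \cite{ZL} gives an obstruction with $L^2$ controls at every critical length of that system. At $L\in2\pi\N^*$ it holds in every time, contrary to the main theorem of \cite{CC}.

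\subsection*{New results}
Call $(\beta,L)$ \emph{exceptional} if $\beta>-1$ and
\[
\kappa\in\N^*,\qquad\text{or}\qquad \tfrac34\kappa^2=k^2+kl+l^2\ \text{ with } k,l\in\N^*,\ k\not\equiv l \pmod 3 .
\]

\begin{theorem}\label{main}
Let $\beta\in\R$ and $L>0$.
\begin{enumerate}
\item[(i)] If $(\beta,L)$ is not exceptional, then $\mathrm{LC}(T)$ holds for every $T>0$. This includes $\beta=-1$ with any $L$.
\item[(ii)] If $(\beta,L)$ is exceptional and $\kappa\notin\{1,2\}$, there is $T_*\in(0,\infty)$ such that $\mathrm{LC}(T)$ holds for $T>T_*$ and fails for $T<T_*$.
\item[(iii)] If $\beta>-1$ and $\kappa\in\{1,2\}$, then $\mathrm{LC}(T)$ fails for every $T>0$.
\end{enumerate}
\end{theorem}

For example, at $\beta=0$ the critical lengths $2\pi m\sqrt7$, $m\in\N^*$, fall under (i). The lengths $2\pi\sqrt{7/3}$ and $3\pi,4\pi,5\pi,\dots$ fall under (ii), and $\pi,2\pi$ under (iii). The negative assertions follow from a stronger statement.

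\begin{theorem}\label{neg}
Let $(\beta,L)$ be exceptional. There are a smooth function $\varphi\ne0$ and $c,T_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $0<T\le T_0$ and $0<\eps\le1$, every control steering $\beta+\eps\varphi$ to $\beta$ in time $T$ satisfies $\|h\|_{L^2(0,T)}\ge cT^{-1/6}$.
\item[(b)] If $\kappa\in\{1,2\}$, then for every $T>0$ there is $\eta>0$ such that no control with $\|h\|_{L^2(0,T)}\le\eta$ steers $\beta+\eps\varphi$ to $\beta$ in time $T$, for any $0<\eps\le\eta$.
\end{enumerate}
\end{theorem}

We do not use \cite{CS}. At the nonexceptional critical pairs we obtain its conclusion with arbitrarily small controls, and we also cover $\beta=-1$. At the exceptional pairs, Theorem \ref{neg} shows that its small-time conclusion cannot be achieved with small controls. We do not decide whether it can be achieved there with large ones.

We borrow several ideas. The expansion and the use of time translations come from \cite{CC,Cer,CeCr}, and the time-Fourier analysis of the quadratic term from \cite{CKN}. Bournissou \cite{Bou} used oscillating controls and tangent vectors to make a cubic term beat a quadratic drift in a Schr\"odinger equation. The main new ingredients are a Jordan block in the uncontrollable space (Lemma \ref{modes}), an exact sign analysis of the quadratic term (Proposition \ref{sign}), and a cubic boundary layer at the uncontrolled end (Lemma \ref{burst}).

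\section{The linear system}

Put $a=1+\beta$ and $\cL=\partial_t+a\partial_x+\partial_x^3$. After subtracting $\beta$, the system is
\begin{equation}\label{sys}
\cL v=-vv_x,\qquad v_{xx}(0,t)=v_{xx}(L,t)=0,\qquad v_x(L,t)=h(t).
\end{equation}
If $a>0$, the substitution $v(x,t)=a\,\tilde v(\sqrt a\,x,a^{3/2}t)$ reduces to $a=1$ and $L=\kappa\pi$. \emph{We always make this reduction when $a>0$.}

On a time interval $I=[t_1,t_2]$ we use the norms
\begin{gather*}
\|v\|_E=\|v\|_{L^2(I;H^1)},\qquad
\|v\|_Z=\|v\|_{C(I;L^2)}+\|v\|_E+\sup_{0\le x\le L}\|v(x,\cdot)\|_{H^{1/3}(I)},\\
N(v)^2=\int_I\Big(\int_0^Lv^2\,dx+v(0,t)^2+v(L,t)^2\Big)dt .
\end{gather*}
For $I=\R$, $N$ is the norm of the Hilbert space $\cH=L^2(\R;L^2(dx+\delta_0+\delta_L))$. We have
\begin{equation}\label{bil}
N(v)\lesssim\|v\|_E,\qquad \|(vw)_x\|_{L^1(I;L^2)}\lesssim\|v\|_E\|w\|_E .
\end{equation}

We use two well-posedness results of \cite{CCZ}. First, the problem $\cL v=F$, $v(t_1)=v_0$, $v_{xx}(0)=h_1$, $v_x(L)=h$, $v_{xx}(L)=h_3$ has a unique solution, and
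\begin{equation}\label{wp}
\|v\|_Z\lesssim\|v_0\|_{L^2}+\|F\|_{L^1(I;L^2)}+\|h\|_{L^2(I)}+\|h_1\|_{H^{-1/3}(I)}+\|h_3\|_{H^{-1/3}(I)} .
\end{equation}
This is \cite[Proposition 2.5]{CCZ} for $a=0$; the term $av_x$ is absorbed as a source on short intervals. By \eqref{bil}, the solution of \eqref{sys} then exists and is Lipschitz in $(v_0,h)$ near zero. Unless stated otherwise, $h_1=h_3=0$. Second, by \cite[Proposition 3.2]{CCZ}, the backward adjoint problem
\[
\cL\psi=0,\qquad (a\psi+\psi_{xx})|_{x=0,L}=0,\qquad \psi_x(0,t)=0
\]
is well posed in $Z$ for $L^2$ final data.

Let $\cM$ be the space of smooth real adjoint solutions on $[0,L]\times\R$ that also satisfy $\psi_x(L,t)=0$. For $\psi\in\cM$ and smooth $v$,
\begin{equation}\label{green}
\frac{d}{dt}\int_0^Lv\psi\,dx=\int_0^L\psi\,\cL v\,dx-[\psi v_{xx}]_0^L .
\end{equation}
Define
\[
Q_\psi(v,w)=\frac12\iint\psi_xvw\,dx\,dt-\frac12\int[\psi vw]_0^L\,dt,\qquad Q_\psi(v)=Q_\psi(v,v).
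\]
On bounded time intervals, $|Q_\psi(v,w)|\lesssim N(v)N(w)$. We write $Q(v,w)$ and $Q(v)$ for the corresponding linear functionals of $\psi\in\cM$. By \eqref{green} and density, solutions of \eqref{sys} on $I$ satisfy
\begin{equation}\label{drift}
\Big[\int_0^Lv\psi\,dx\Big]_{t_1}^{t_2}=Q_\psi(v),\qquad\psi\in\cM .
\end{equation}

\begin{lemma}\label{reach}
The space $\cM$ is finite-dimensional, and $\psi\mapsto\psi(\cdot,t)$ is an isomorphism onto a space $M\subset L^2(0,L)$ independent of $t$. In any positive time, the states reachable from zero for $\cL v=0$ are exactly those of $M^\perp$.
\end{lemma}

\begin{proof}
We follow \cite{Ros,CCZ}. Adjoint solutions satisfy $\frac d{dt}\int\psi^2=[a\psi^2+\psi_x^2]_0^L$. Hence
\[
\|\psi(T)\|_{L^2}\lesssim\|\psi_x(L,\cdot)\|_{L^2(0,T)}+N(\psi).
\]
The last term is compact, since $L^2H^1\cap H^1H^{-2}$ embeds compactly in $L^2(0,T;C[0,L])$. So the observation $\psi(T)\mapsto\psi_x(L,\cdot)$ has closed range and a finite-dimensional kernel $M_T$. By duality, the reachable space is $M_T^\perp$.

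The spaces $M_T$ decrease with $T$, so they are constant near some $T'\in(0,T)$. Then $M_{T'}$ is invariant under the adjoint semigroup. It is therefore spanned by generalized eigenfunctions, whose solutions extend to elements of $\cM$. Thus $M_{T'}\subset M\subset M_T\subset M_{T'}$, and the adjoint flow on $M$ is a group.
\end{proof}

For $a=1$ set
\[
\Psi(x,t)=(x+2t)\cos x-\sin x .
\]

\begin{lemma}\label{modes}
The complexification of $\cM$ is spanned by the following functions.
\begin{itemize}
\item If $a=0$: the constant $1$.
\item If $a=1$ and $\kappa\in\N^*$: $\cos x$ and $\Psi$.
\item If $a=1$: for each $k\ne l$ in $\N^*$ with $\frac34\kappa^2=k^2+kl+l^2$, a mode $e^{\lambda t}\phi(x)$ with $\lambda\in i\R\setminus\{0\}$, $\phi(0)=1$ and $\phi(L)=e^{-2\pi i(2k+l)/3}$.
\end{itemize}
Consequently, $(\beta,L)$ is exceptional if and only if some $\psi\in\cM$ has $\psi(0,\cdot)\not\equiv\psi(L,\cdot)$. Moreover, for $\psi\in\cM\setminus\{0\}$, the trace $\psi(0,\cdot)$ does not vanish identically on any interval.
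\end{lemma}

\begin{proof}
Let $e^{\lambda t}\phi$ be a mode. Let $f$ solve $f'''+af'+\lambda f=0$ with $(f,f',f'')(0)=(0,0,1)$. The conditions at $0$ force $\phi=\phi(0)f''$, so we may take $\phi=f''$. The conditions at $L$ become $f'''(L)=\lambda f'(L)=0$.

Suppose $\lambda\ne0$. Then $f(L)=f'(L)=0$, and
\[
(\lambda+ia\xi-i\xi^3)\int_0^Lf e^{-i\xi x}dx=1-\phi(L)e^{-iL\xi}.
\]
So the roots of the cubic are simple, and all satisfy $e^{iL\xi}=\phi(L)$. Since their sum is zero, they are $\frac{2\pi}{3L}(-2k-l,\,k-l,\,k+2l)$ with $k,l\in\N^*$. This gives $3aL^2=4\pi^2(k^2+kl+l^2)$, $\lambda\in i\R$, $k\neq l$, and the value of $\phi(L)$. Conversely, such roots give a mode, because $f(\cdot+L)$ is then a multiple of $f$.

There is no solution $e^{\lambda t}(t\phi+\phi_1)$. Indeed, let $U$ be the sum of three exponentials with $U''=\bar f$. Applying \eqref{green} to $e^{-\lambda t}U$ would give $0=\int U\phi=\int|f|^2$.

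For $\lambda=0$, the condition $\phi'(L)=0$ leaves two cases: $a=0$, $\phi=1$; and $a=1$, $\kappa\in\N^*$, $\phi=\cos x$. In the first case, \eqref{green} with $v=1$ excludes a Jordan chain. In the second, $\cL\Psi=0$, $\Psi_x=-(x+2t)\sin x$ and $\Psi+\Psi_{xx}=-2\sin x$, so $\Psi\in\cM$. A longer chain is excluded by \eqref{green} with $v=\sin x$, since $\int_0^L\cos x\sin x=0$ and $\int_0^L\Psi\sin x=-3L/4\neq0$.

The two traces of $\cos x$ differ for odd $\kappa$, and those of $\Psi$ differ for even $\kappa$. This gives the characterization of the exceptional pairs. Finally, $\{\psi:\psi(0,\cdot)\equiv0\}$ is translation invariant and its complexification contains no mode, so it is zero. Analyticity in $t$ gives the last claim.
\end{proof}

A \emph{return} on $I$ is a solution of $\cL v=0$ with an $L^2$ control and $v(t_1)=v(t_2)=0$. Its norm is the $L^2$ norm of its control. We extend returns by zero to all times.

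\section{High frequencies}

Let $\hat v(x,\tau)=\int v(x,t)e^{-i\tau t}dt$. Consider the problem
\begin{equation}\label{ode}
i\tau U+aU'+U'''=F,\qquad U''(0)=U''(L)=0 .
\end{equation}
Let $\theta=\tau^{1/3}\in\R$ and $\omega=e^{2\pi i\operatorname{sgn}(\tau)/3}$. For $|\tau|\ge\tau_0$, with $\tau_0$ large, the roots of $\xi^3-a\xi=\tau$ are
\[
\xi_0=\theta(1+O(\theta^{-2}))\in\R,\qquad \xi_\pm=\omega^{\pm1}\theta(1+O(\theta^{-2})),\qquad \pm\Im\xi_\pm\ge c|\theta| .
\]
The factors in parentheses are analytic in $\theta^{-2}$. Imposing the two boundary conditions shows that the solutions with $F=0$ are the multiples of
\begin{equation}\label{V}
V(x,\tau)=\alpha\big(e^{i\xi_0x}-\alpha_+e^{i\xi_+x}-\alpha_-e^{i\xi_0L}e^{i\xi_-(x-L)}\big),\qquad V(0,\tau)=1 .
\end{equation}
Here $\alpha_\pm=\omega^{\pm1}+O(\theta^{-2})$ and $\alpha=(1-\omega)^{-1}+O(\theta^{-2})$. The $j$th $\tau$-derivatives of these coefficients are $O(|\tau|^{-j})$. In particular $V=O(1)$, $\partial_\tau V=O(\theta^{-2})$, and
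\begin{equation}\label{modV}
|V(L,\tau)|^2=1+O(\theta^{-2}),\qquad
|V(x,\tau)|^2=\tfrac13+O\big(\theta^{-2}+e^{-c|\theta|x}+e^{-c|\theta|(L-x)}\big).
\end{equation}

For $|\tau|\ge\tau_0$, every solution of \eqref{ode} satisfies
\begin{equation}\label{res}
\|U-U(0)V\|_{L^\infty}\lesssim|\tau|^{-2/3}\|F\|_{L^1}.
\end{equation}
To see this, take the particular solution $\sum_j(a-3\xi_j^2)^{-1}\int_{x_j}^xe^{i\xi_j(x-x')}F(x')dx'$, with $x_j=L$ for $\xi_-$ and $x_j=0$ otherwise. Its derivative of order $k\le2$ is $O(|\theta|^{k-2}\|F\|_{L^1})$. The boundary conditions are restored by adding $e^{i\xi_+x}$ and $e^{i\xi_-(x-L)}$ with coefficients $O(\theta^{-2}\|F\|_{L^1})$. The result differs from $U$ by a multiple of $V$, which gives \eqref{res}.

For real $b\in L^2(\R)$ with $\hat b$ supported in $|\tau|\ge\tau_0$, define the real function $\cV b$ by $\widehat{\cV b}=\hat bV$. Then $N(\cV b)\lesssim\|b\|_{L^2}$.

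\begin{lemma}\label{symbol}
Let $\psi\in C_c^\infty([0,L]\times\R)$ satisfy $\psi_x=0$ at $x=0,L$. If $\hat b$ is supported in $|\tau|\ge K\ge\tau_0$, then
\[
Q_\psi(\cV b)=\frac13\int\big(\psi(0,t)-\psi(L,t)\big)b(t)^2\,dt+O\big(K^{-2/3}\|b\|_{L^2}^2\big).
\]
\end{lemma}

\begin{proof}
We have $Q_\psi(\cV b)=(2\pi)^{-2}\iint \hat b(\tau)\overline{\hat b(\sigma)}\,k(\tau,\sigma)\,d\tau\,d\sigma$, where
\[
k=\frac12\int_0^L\hat\psi_x(x,\sigma-\tau)V(x,\tau)\overline{V(x,\sigma)}\,dx-\frac12\Big[\hat\psi(x,\sigma-\tau)V(x,\tau)\overline{V(x,\sigma)}\Big]_0^L .
\]
The bound $|V(x,\sigma)-V(x,\tau)|\lesssim|\tau|^{-2/3}|\sigma-\tau|$ follows from the bound on $\partial_\tau V$ if $|\sigma-\tau|\le|\tau|/2$, and from $V=O(1)$ otherwise. Now use \eqref{modV}. Its exponential terms contribute $O(\theta^{-2})$ to the integral, because $\psi_x$ vanishes at both ends. Hence
\[
k=\big(\tfrac16-\tfrac12\big)\big[\hat\psi(x,\sigma-\tau)\big]_0^L+O\big(K^{-2/3}(1+|\sigma-\tau|)^{-2}\big),
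\]
and Young's inequality concludes the proof.
\end{proof}

Let $v_{<K}$ denote the part of $v$ with time frequencies $|\tau|<K$.

\begin{lemma}\label{coer}
Let $\psi\in\cM$ satisfy $\psi(0,t)>\psi(L,t)$ on $[0,T_1]$. There are $K_0,\eta_0,c_0>0$ with the following property. Suppose that $v\in\cH$ is supported in $0\le t\le T_1$, and that each $\hat v(\cdot,\tau)$ solves \eqref{ode} with $\|F\|_{L^1}\le m$. If
\[
N(v_{<K})+mK^{-1/6}\le\eta_0N(v)\quad\text{for some }K\ge K_0,
\]
then $Q_\psi(v)\ge c_0N(v)^2$.
\end{lemma}

\begin{proof}
Normalize $N(v)=1$, and multiply $\psi$ by a time cutoff equal to $1$ on $[0,T_1]$. Let $b=(v-v_{<K})(0,\cdot)$. By \eqref{res} and Plancherel's theorem, $N(v-\cV b)\lesssim\eta_0$. For small $\eta_0$ this gives $\|v(0,\cdot)\|_{L^2}\ge\|b\|_{L^2}\gtrsim1$. Lemma \ref{symbol} gives
\[
Q_\psi(v)=\frac13\int_0^{T_1}\big(\psi(0,t)-\psi(L,t)\big)v(0,t)^2dt+O(\eta_0+K^{-2/3}).
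\]
Take $\eta_0$ small and $K_0$ large.
\end{proof}

\section{The quadratic term when $\kappa$ is an integer}

In this section $a=1$ and $L=\kappa\pi$ with $\kappa\in\N^*$. Put $\psi_*=\cos x$ if $\kappa$ is odd, and $\psi_*=-\Psi$ if $\kappa$ is even. In both cases $\psi_*(0,t)-\psi_*(L,t)$ is a positive constant. A \emph{weak return} is an element $v\in\cH$, compactly supported in time, such that each $\hat v(\cdot,\tau)$ solves \eqref{ode} with $F=0$. Every return is a weak return.

\begin{proposition}\label{sign}
\begin{enumerate}
\item[(a)] If $\kappa$ is even, $Q_{\cos x}$ vanishes on weak returns.
\item[(b)] If $\kappa\ge3$, $Q_{\psi_*}$ takes both signs on returns.
\item[(c)] If $\kappa\in\{1,2\}$, then $Q_{\psi_*}(v)>0$ for every nonzero weak return $v$.
\end{enumerate}
\end{proposition}

Here and in Section \ref{cubic} we use the classical KdV normal form identity (compare \cite[(5.5)]{ZL}). If $\cL y=0$, $v=y_x$ and $p=y^2/6$, then
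\begin{equation}\label{nf}
\cL p=vv_x,\qquad p_{xx}=\tfrac13(v^2+yv_x).
\end{equation}

\begin{proof}[Proof of Proposition \ref{sign}]
\emph{Step 1: diagonalization.} Let $f=f_\tau$ solve $f'''+f'+i\tau f=0$ with $(f,f',f'')(0)=(0,0,1)$. Set
\[
U(x,\tau)=f'''(L)\big(f''(x)+f(x)\big)+i\tau f'(L)f'(x).
\]
This solves \eqref{ode} with $F=0$, and $U(0)=f'''(L)$, $U'(0)=i\tau f'(L)$. It is entire in $\tau$, and it and its derivatives are $O(e^{C|\tau|^{1/3}})$. Off the discrete set where $f_\tau'''(L)=0$, it spans the solution space.

For real $\tau$ we have $ff''-f'^2=-\bar f$, since both sides solve the conjugate equation with the same data. This identity and its derivative give $U(L)=(-\bar f'+i\tau\bar f)(L)=\overline{U(0)}$. Since $\overline{U(L-x)}$ also solves \eqref{ode}, it follows that
\begin{equation}\label{sym}
U(L-x,\tau)=\overline{U(x,\tau)} .
\end{equation}

Let $P_\phi(U_1,U_2)=-\frac12\int_0^L\phi\,(U_1\overline{U_2})'dx$. For even $\kappa$, \eqref{sym} gives $P_{\cos x}(U,U)=0$. A weak return has the form $\hat v=c(\tau)U$, with $c$ smooth off a discrete set. So Plancherel's theorem proves (a).

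Write $\psi_*=\phi_1+t\phi_0$, where $\phi_0=0$ for odd $\kappa$ and $\phi_0=-2\cos x$ for even $\kappa$. Use $\widehat{tv}=i\partial_\tau\hat v$. The term containing $c'$ drops out because $P_{\phi_0}(U,U)=0$, and we get
\begin{equation}\label{diag}
Q_{\psi_*}(v)=\frac1{2\pi}\int q(\tau)|c(\tau)|^2d\tau,\qquad q=P_{\phi_1}(U,U)+\Re P_{\phi_0}(i\partial_\tau U,U).
\end{equation}
The function $q$ is continuous, even and $O(e^{C|\tau|^{1/3}})$. For (c), it suffices to show that $q(\tau)>0$ for $\tau\ne0$.

For (b), it suffices to show that $q$ takes both signs. Indeed, take a real compactly supported Gevrey function $\chi\neq0$, with $|\hat\chi(\tau)|\le Ce^{-|\tau|^{1/2}/C+C|\Im\tau|}$ on $\mathbb C$. For $\tau_*\neq0$, let $c$ be the Fourier transform of $n^{-1/2}\chi(t/n)\cos\tau_*t$. By the Paley--Wiener theorem, $cU$ is the transform of a smooth return. As $n\to\infty$, \eqref{diag} tends to a positive multiple of $q(\tau_*)$.

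\smallskip
\emph{Step 2: a formula for $q$.} Identity \eqref{diag} also holds for $c\in C_c^\infty(\R\setminus\{0\})$ with $c(-\tau)=\overline{c(\tau)}$, and these $c$ determine $q$. Define $\hat y=\frac i\tau c\,(U+U'')$, so that $y_x=v$ and $\cL y=0$. Let $g_0,g_L$ be the traces of $v^2+yv_x$. By \eqref{green} and \eqref{nf},
\[
3Q_{\psi_*}(v)=\int(g_0+g_L)\,dt\quad(\kappa\text{ odd}),\qquad
3Q_{\psi_*}(v)=\int\big(Lg_L-2t(g_0-g_L)\big)dt\quad(\kappa\text{ even}).
\]
Write $\tau_{1}=\tau+\eps/2$, $\tau_2=\tau-\eps/2$, $f_1=f_{\tau_1}$ and $f_2=\overline{f_{\tau_2}}$. Then
\begin{gather*}
g_0(t)=(2\pi)^{-2}\iint c(\tau_1)\overline{c(\tau_2)}e^{i\eps t}\gamma(L)\,d\tau\,d\eps,\\
\gamma=f_1'''f_2'''+\frac{\tau_2}{2\tau_1}f_1'''f_2'+\frac{\tau_1}{2\tau_2}f_1'f_2''' .
\end{gather*}
By \eqref{sym}, $g_L$ is given by the same formula with $\bar\gamma$. Also, $\gamma$ is real at $\eps=0$. Therefore
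\[
q=\tfrac23\tau^2G(L)\quad(\kappa\text{ odd}),\qquad q=\tfrac13R(L)\quad(\kappa\text{ even}),
\]
where $\tau^2G(x)=\gamma(x)|_{\eps=0}$ and $R(x)=\big(x\gamma(x)+4\partial_\eps\Im\gamma(x)\big)|_{\eps=0}$.

Introduce the Hirota derivatives $m_n(x)=\partial_r^n\big(f_1(x+r)f_2(x-r)\big)|_{r=0}$. The equations for $f_1,f_2$ give
\[
\gamma=\tau^2m_0-\tfrac{i\tau}2m_1+\tfrac{3i\eps}4m_0'+O(\eps^2)
\]
and
\[
m_n'''+4m_n'+3m_{n+2}'=-4i\eps m_n,\qquad m_{n+3}+3m_{n+1}''+4m_{n+1}=-8i\tau m_n .
\]
Near $x=0$ we have $m_0,m_1=O(x^3)$ and $m_2=-x^2+O(x^3)$, while $m_3(0)=0$ and $m_4(0)=6$.

Denote the Laplace transform in $x$ by a tilde, with variable $s$. Put $X=s^2$, $e=i\eps/s$ and $J=X+4+4e$. We obtain
\begin{gather*}
J\tilde m_0+3\tilde m_2=0,\qquad J\tilde m_1+3\tilde m_3=0,\qquad J\tilde m_2+3\tilde m_4=16/s,\\
\tilde m_3+(3X+4)\tilde m_1=-8i\tau\tilde m_0,\qquad \tilde m_4+(3X+4)\tilde m_2=-8i\tau\tilde m_1 .
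\end{gather*}
With $\mathcal D=J(X+1-e/2)^2-27\tau^2$, the solution has
\[
\tilde m_0=\frac{6(X+1-e/2)}{s\mathcal D},\qquad \tilde m_1=-\frac{18i\tau}{s\mathcal D}.
\]
At $e=0$ we have $\partial_e\mathcal D=3X(X+1)$, and $\mathcal D$ equals
\[
D=D_0-27\tau^2,\qquad D_0=(X+4)(X+1)^2,\qquad \partial_XD=3(X+1)(X+3).
\]
Since $\tilde R=(-\partial_s+4s^{-1}\partial_e)\tilde\gamma$ at $e=0$, we find
\begin{equation}\label{lap}
\tilde G=\frac{6X-3}{sD},\qquad
\tilde R=\frac{18(X+1)-\tau^2(6+15/X)}{D}+\frac{18\tau^2(2X-1)(X+1)^2}{D^2}.
\end{equation}

\smallskip
\emph{Step 3: changes of sign.} Take $d_1\in(0,2)\setminus\{1,\sqrt3\}$. Put $\Delta=d_1(3-d_1^2)$, and choose $\tau>0$ with $27\tau^2=4-\Delta^2$. The other roots of $d(3-d^2)=\Delta$ are
\[
d_{2,3}=\tfrac12\Big(-d_1\pm\sqrt{12-3d_1^2}\Big).
\]
We have $\sum d_j=0$ and $\sum d_j^2=6$. The polynomial $D=X(X+3)^2+\Delta^2$ has the simple roots $-d_j^2$. Taking residues in \eqref{lap} gives
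\begin{align}
G(L)&=\sum_j\frac{(2d_j^2+1)(\cos d_jL-1)}{d_j^2(1-d_j^2)(3-d_j^2)},\label{Gf}\\
\Delta^2R(L)&=\frac{24(1-5\tau^2)}{\Delta}\sum_j\sin d_jL-\tau^2L\sum_j(2d_j^2+1)(1-\cos d_jL).\label{Rf}
\end{align}
In \eqref{Gf}, the coefficients of the three cosines sum to $3/\Delta^2$, by the residue at $s=0$ and $G(0)=0$. For \eqref{Rf}, sum the residues in $X$ of $\tilde RS$, where $S=\sinh(L\sqrt X)/\sqrt X$. The residue at $0$ is $-15\tau^2L/\Delta^2$. The residue at $X=-d_j^2$ is
\begin{multline*}
\frac1{\partial_XD}\Big[\big(18(X+1)-\tau^2(6+15/X)\big)S+6\tau^2\partial_X\frac{(2X-1)(X+1)S}{X+3}\Big]\\
=\frac{24(1-5\tau^2)S}{\Delta^2(X+3)}+\frac{\tau^2L(1-2X)\cos d_jL}{\Delta^2}.
\end{multline*}

Now choose $d_1=2n/\kappa$ with $n$ an integer, so that $d_1L\in2\pi\mathbb Z$. If $3(\kappa^2-n^2)$ is not a square, then $d_2L\notin2\pi\mathbb Z$. The same holds whenever $\kappa$ is odd: otherwise $d_1^2+d_1d_2+d_2^2=3$ would make $3\kappa^2/4$ an integer.

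Let $\kappa\ge3$ be odd. Formula \eqref{Gf} reduces to
\[
G(L)=\frac{2(4-d_1^2)(1-\cos d_2L)}{(1-d_1^2)(3-d_1^2)^2}.
\]
This is positive for $n=1$ and negative for $n=\kappa-1$.

Let $\kappa\ge4$ be even. Then $\sum\sin d_jL=0$, so $R(L)<0$ if $3(\kappa^2-n^2)$ is not a square. For $\kappa=4$, take $n=1$. For $\kappa\ge6$, one of $n=1,2$ works, since the two numbers exceed $25$ and differ by $9$.

Finally, for any even $\kappa$, take $d_1=1+\mu$ with $\mu\to0$. Then $d_2=1-\mu+O(\mu^2)$, $d_3=-2+\mu^2/3+O(\mu^3)$ and $\tau^2\sim4\mu^2/9$. The first sum in \eqref{Rf} equals $-4\prod\sin(d_jL/2)\sim\mu^4L^3/6$. The second is asymptotic to $3\mu^2L^2$. Thus
\begin{equation}\label{small}
R(L)\sim\tfrac{27}{32}L^3\tau^4\qquad(\tau\to0).
\end{equation}
This supplies the positive sign and completes the proof of (b).

\smallskip
\emph{Step 4: $\kappa=1$.} The series in this step and the next converge uniformly on a large circle in the $s$-plane, so they can be inverted term by term. We have
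\[
\tilde G=\frac{6X-3}{sD_0}\sum_{n\ge0}\Big(\frac{27\tau^2}{D_0}\Big)^n .
\]
The first factor is the transform of $\frac32(x-\sin x)\sin x$. The factor $1/D_0$ is the transform of the convolution of $\sin x$ with $\frac13(1-\cos x)\sin x$. These three functions are positive on $(0,\pi)$. Hence $G(\pi)>0$ for $\tau\ne0$.

\smallskip
\emph{Step 5: $\kappa=2$.} Expand $R=\sum_n(27\tau^2)^nR_n$. By \eqref{small}, $R_0(2\pi)=R_1(2\pi)=0$ and $R_2(2\pi)>0$. It remains to show that $R_n(2\pi)>0$ for $n\ge3$. From \eqref{lap},
\[
9D_0^n\tilde R_n=\frac{162}{(X+1)(X+4)}+\frac{(X-\frac32)\big((12n-2)X+12n-16\big)+18n-44}{X(X+4)} .
\]
Put $\zeta=1/(X+4)$. Then
\[
\frac1{X+1}=\frac\zeta{1-3\zeta},\qquad\frac1X=\frac\zeta{1-4\zeta},\qquad\frac1{D_0}=\frac{\zeta^3}{(1-3\zeta)^2},\qquad\frac{X-\frac32}{X+4}=1-\tfrac{11}2\zeta .
\]
So for $n\ge3$, $\tilde R_n$ is a nonzero series with nonnegative coefficients in the functions
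\[
\zeta^j\qquad\text{and}\qquad\Lambda_j=\zeta^j(1-\tfrac{11}2\zeta)(1-3\zeta)^{-6},\qquad j\ge9 .
\]
We show that all of these have a positive inverse transform at $x=2\pi$.

Let $b_j$ be the inverse transform of $\zeta^j$ at $2\pi$, and let $r_j=b_j/b_{j+1}$. Differentiating $\zeta^j$ twice in $s$ gives
\[
4\pi^2b_j=2j(2j+1)b_{j+1}-16j(j+1)b_{j+2}.
\]
The power series gives $b_j\sim(2\pi)^{2j-1}/(2j-1)!$, so $b_j>0$ and $r_j\ge8$ for large $j$. Since $4\pi^2<39.5$, downward induction gives $r_j\ge2j^2/39.5>8$ for all $j\ge13$. Starting from $r_{15}\ge11$, the recurrence gives successively
\[
r_{14}\ge12.8,\quad r_{13}\ge12,\quad r_{12}\ge9.9,\quad r_{11}\ge7.4,\quad r_{10}\ge4.6,\quad r_9>0 .
\]
Hence $b_j>0$ for $j\ge9$.

In $\Lambda_j$, expand $(1-3\zeta)^{-6}=1+18\zeta+189\zeta^2+\cdots$. Every term after the third contributes positively, because $r_i>11/2$ for $i\ge12$. The first three terms contribute
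\[
b_j+12.5\,b_{j+1}+90\,b_{j+2}-1039.5\,b_{j+3}\ge\big((12.5\cdot4.6+90)\cdot7.4-1039.5\big)b_{j+3}=52\,b_{j+3}.
\]
Thus $R(2\pi)>0$ for $\tau\ne0$, which completes the proof of (c).
\end{proof}

\section{Proof of Theorem \ref{neg}}

By Lemma \ref{modes} and a time translation, there is $\psi\in\cM$ with $\psi(0,t)>\psi(L,t)$ on some interval $[0,T_1]$. If $\kappa\in\N^*$ we take $\psi=\psi_*$, and then $T_1$ is arbitrary. Put $\varphi=\psi(\cdot,0)$.

Suppose that a solution $v$ of \eqref{sys} joins $\eps\varphi$ to $0$ in time $T\le T_1$, with $\eps>0$. By \eqref{drift},
\begin{equation}\label{negQ}
Q_\psi(v)=-\eps\|\varphi\|_{L^2}^2<0,\qquad\text{so}\qquad\eps\lesssim N(v)^2 .
\end{equation}
Extend $v$ by zero. Then $\hat v$ solves \eqref{ode} with $F=\eps\varphi-\widehat{vv_x}$, and
\begin{equation}\label{mbound}
m:=\sup_\tau\|F\|_{L^1}\lesssim\eps+N(v)\|v\|_E\lesssim N(v)\|v\|_E .
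\end{equation}
The constants are independent of $T\le T_1$.

\smallskip
(a) By Cauchy--Schwarz, $N(v_{<K})\le\sqrt{KT}\,N(v)$. Take $K=\eta_0^2/(4T)$, which exceeds $K_0$ for small $T$. By \eqref{negQ}, the hypothesis of Lemma \ref{coer} must fail. So \eqref{mbound} gives
\[
\|v\|_E\ge c_1T^{-1/6}.
\]
On the other hand, let $\nu(t)$ be the norm of $v$ in $C([0,t];L^2)\cap L^2(0,t;H^1)$. Estimate \eqref{wp} and the inequality $\|v\|_{L^\infty}^2\lesssim\|v\|_{L^2}\|v\|_{H^1}$ give
\[
\nu(t)\le C(\eps+\|h\|_{L^2})+CT^{1/4}\nu(t)^2,\qquad t\le T\le1 .
\]
Suppose $\eps\le1$ and $\|h\|_{L^2}\le cT^{-1/6}$. For small $T$, continuity of $\nu$ gives $\nu(T)\le2C(1+cT^{-1/6})$. This contradicts the lower bound once $c$ and $T_0$ are small.

\smallskip
(b) Fix $T=T_1$ and suppose the claim fails. Then there are solutions $v_n$ as above with $\|v_n\|_E\to0$. Put $w_n=v_n/N(v_n)$, and assume that $w_n\rightharpoonup w$ in $\cH$.

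By \eqref{mbound}, $\hat w_n(\cdot,\tau)$ solves \eqref{ode} with right-hand side tending to $0$ in $L^1$, uniformly in $\tau$. For fixed $\tau$, it is therefore within $o(1)$ in $W^{3,1}$ of the three-dimensional solution space of the homogeneous differential equation. It also converges weakly, so it converges in $W^{3,1}$. Hence $w$ is a weak return. By dominated convergence, $N((w_n-w)_{<K_0})\to0$.

If $N(w_n-w)\to0$, then $N(w)=1$ and $Q_\psi(w)\le0$. This contradicts Proposition \ref{sign}(c). Otherwise, $N(w_n-w)$ is bounded below along a subsequence, and Lemma \ref{coer} applies to $w_n-w$ for large $n$. Since $Q_\psi(w)\ge0$, we get
\[
Q_\psi(w_n)=Q_\psi(w)+Q_\psi(w_n-w)+o(1)>0 ,
\]
contrary to \eqref{negQ}. \qed

\section{Tangent vectors}

By Lemma \ref{reach}, on each interval $I=[t_1,t_2]$ there is a bounded linear map $S_I$ such that $v=S_I(v_0,v_1,F)$ solves
\[
\cL v=F,\qquad v(t_1)=v_0,\qquad v(t_2)-v_1\in M .
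\]
To construct it, solve with zero control, and then correct the $M^\perp$ component of the final state by a control supported in the second half of $I$. This control is a bounded linear function of the data. Write $S_IF=S_I(0,0,F)$.

For a small return $v$ on $I$, the contraction principle gives a unique small solution of
\begin{equation}\label{fix}
u=v-S_I(uu_x).
\end{equation}
It solves \eqref{sys} with $u(t_1)=0$ and $u(t_2)\in M$. Both $u$ and its control are continuous in $v$ and of size $O(\|v\|)$. Put $\Phi(v)=Q(u)\in\cM^*$. By \eqref{drift}, $\|u(t_2)\|_{L^2}\lesssim|\Phi(v)|$.

Call $e\in\cM^*$ \emph{tangent on $I$} if there is a continuous family of returns $v_\eps$ on $I$, $0\le\eps<\eps_0$, which vanishes at $\eps=0$ and satisfies $\Phi(v_\eps)=\eps e+o(\eps)$. The time translate of a tangent vector is tangent on the translated interval. For a fixed return $v$, \eqref{fix} gives
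\[
\Phi(sv)=s^2Q(v)-2s^3Q\big(v,S_I(vv_x)\big)+O(s^4).
\]
Therefore
\begin{equation}\label{tan}
Q(v)\text{ is tangent;}\qquad\text{if }Q(v)=0,\text{ then }\pm Q\big(v,S_I(vv_x)\big)\text{ are tangent.}
\end{equation}

A family \emph{positively spans} a space if its nonnegative combinations fill the space. For finite families this is an open condition.

\begin{lemma}\label{brouwer}
Suppose that $e_1,\dots,e_n$ positively span $\cM^*$ and are tangent on disjoint intervals $I_j\subset(0,T)$. Then $\mathrm{LC}(T)$ holds.
\end{lemma}

\begin{proof}
Choose continuous functions $\lambda_j:\cM^*\to[0,\infty)$ with $\sum\lambda_j(e)e_j=e$ and $\lambda_j(e)\lesssim|e|$. To obtain them, take a linear decomposition of $e$ and add $C|e|$ times a strictly positive relation among the $e_j$.

Let the initial and target states $v_0,v_T$ have norm at most $\delta$. Choose $T'<T$ beyond all the $I_j$. For small $e$, start from $v_0$. On $I_j$, use the control of the solution $u_j$ of \eqref{fix} given by the family for $e_j$ at $\eps=\lambda_j(e)$. On the rest of $[0,T']$, use the zero control. On $[T',T]$, solve $v=S_{[T',T]}(v(T'),v_T,-vv_x)$ by contraction.

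The final state of $u_j$ is $O(|e|)$. By induction and Lipschitz dependence, $\|v-u_j\|_Z\lesssim|e|+\delta$ on $I_j$, and $\|v\|_Z\lesssim|e|+\delta$ on the other intervals. Also $\|u_j\|_Z\to0$ as $e\to0$. So by \eqref{drift}, the functional $\Pi(e):\psi\mapsto\int(v(T)-v_T)\psi(T)\,dx$ satisfies
\[
\Pi(e)=e+O(\delta)+o(|e|+\delta).
\]
It is continuous in $e$. Choose $r$ small, and then $\delta\ll r$. Brouwer's theorem, applied to $e\mapsto e-\Pi(e)$ on $|e|\le r$, gives a zero of $\Pi$. There $v(T)-v_T\in M\cap M^\perp=\{0\}$. The control tends to $0$ with $r$.
\end{proof}

\section{The cubic term and proof of Theorem \ref{main}(i)}\label{cubic}

We send a wave packet that is dispersed at $x=L$ and focuses at $x=0$.

\begin{lemma}\label{burst}
Let $I=[t_1,t_2]$ and $t_0\in(t_1,t_2)$. There are $c_*>0$ and returns $v=v^\rho$ on $I$, continuous in the large parameter $\rho$ and of norm $O(\rho^{-1/2})$, with the following properties. Let $w$ solve $\cL w=-vv_x$ with zero initial state and zero control. Then, for $\psi\in\cM$:
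\begin{enumerate}
\item[(a)] $|Q_\psi(v,r)|\lesssim\rho^{-5/2}\|r\|_Z$ for all $r\in Z$;
\item[(b)] $Q_\psi(v)=O(\rho^{-5})$ if $\psi(0,\cdot)\equiv\psi(L,\cdot)$;
\item[(c)] $\|w\|_E\lesssim\rho^{-5/2}$ and $N(w)+\|w(t_2)\|_{L^2}\lesssim\rho^{-8/3}$;
\item[(d)] $2\rho^5Q_\psi(v,w)\to c_*\psi(0,t_0)$ as $\rho\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate time so that $t_0=0$. Fix a real even function $B$ with $0\le\hat B\in C_c^\infty(\R\setminus\{0\})$ and $\hat B(1),\hat B(2)>0$. Put
\[
b(t)=B(\rho^3t),\qquad v^\circ=\cV b,\qquad \hat y=\frac i\tau\,\hat b\,(aV+V'').
\]
Then $\cL y=0$ and $y_x=v^\circ$. Thus $\hat y/\hat b$ is obtained from \eqref{V} by dividing each exponential by the corresponding $i\xi_j$. For $j=0,1,2$ and uniformly in $x$,
\begin{equation}\label{disp}
\|\partial_x^jy(x,\cdot)\|_{L^2}\lesssim\rho^{j-5/2},\qquad
\|\partial_x^jy(x,\cdot)\|_{L^\infty}\lesssim\rho^{j-1}(1+\rho x)^{-1/2}.
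\end{equation}
The first bound is Plancherel's theorem. For the second, put $\tau=\rho^3\sigma$. On the support of $\hat B$ we have $|\partial_\sigma^2\xi_0|\asymp\rho$. Van der Corput's lemma therefore gains a factor $(1+\rho x)^{-1/2}$ in the first term of \eqref{V}. It gains $\rho^{-1/2}$ in the third term, whose amplitude $e^{i\xi_-(x-L)}$ has a bounded $\sigma$-derivative. The second term carries the factor $e^{-c\rho x}$.

Since $y_t(0,t)=-ab(t)$, we also have
\begin{equation}\label{y0}
\|y(0,\cdot)\|_{L^\infty}\lesssim\rho^{-3}.
\end{equation}

On the support of $\hat b$, each $\tau$-derivative of $\hat y$ gains a factor $\rho^{-2}$. Integrating by parts, we see that outside any fixed neighbourhood of $t=0$, the function $y$ and its derivatives are $O(\rho^{-n}|t|^{-n})$ for every $n$.

Solve the linear system from zero with the control $v^\circ_x(L,\cdot)$. By \eqref{wp}, the solution is $v^\circ+O(\rho^{-n})$ in $Z$. Its final state lies in $M^\perp$ and is $O(\rho^{-n})$. Correct this state to zero by a fixed bounded right inverse. We obtain a return $v$, continuous in $\rho$, with $\|v-v^\circ\|_Z=O(\rho^{-n})$ for every $n$. By \eqref{disp}, its norm is $O(\rho^{-1/2})$.

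\smallskip
\emph{Proof of (a) and (b).} We have $\|v^\circ(x,\cdot)\|_{H^{-1/3}(\R)}\lesssim\rho^{-5/2}$, and extension by zero is bounded from $H^{1/3}(I)$ to $H^{1/3}(\R)$. So for smooth $\phi$,
\begin{equation}\label{dual}
\Big|\int_I(\phi v^\circ r)(x,t)\,dt\Big|\lesssim\rho^{-5/2}\|r(x,\cdot)\|_{H^{1/3}(I)} .
\end{equation}
This proves (a). For (b), cut $\psi$ off in time and apply Lemma \ref{symbol}, with $K\asymp\rho^3$ and $\|b\|_{L^2}^2\asymp\rho^{-3}$.

\smallskip
\emph{Proof of (c).} Let $p=y^2/6$. Let $\chi$ be smooth and even, with $\chi=0$ for $|\tau|\le\tau_0$ and $\chi=1$ for $|\tau|\ge2\tau_0$. Define a real boundary layer $z$ by
\[
\hat z(x,\tau)=\tfrac13\chi(\tau)\,\widehat{b^2}(\tau)\,(i\xi_+)^{-2}e^{i\xi_+x}.
\]
Then $\cL z=0$, and $\hat z$ is supported in $\tau_0\le|\tau|\lesssim\rho^3$. There,
\[
|\partial_x^j\hat z|+|\tau\partial_\tau\partial_x^j\hat z|\lesssim\rho^{-3}|\tau|^{(j-2)/3}e^{-cx|\tau|^{1/3}}.
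\]
Plancherel's theorem gives
\begin{equation}\label{zest}
N(z)\lesssim\rho^{-3},\qquad\|z\|_E\lesssim\rho^{-5/2},\qquad\|z(x,\cdot)\|_{H^{1/3}}\lesssim\rho^{-5/2}(1+\rho x)^{-1/2}.
\end{equation}
It also shows that $z_x(L,\cdot)$, $z_{xx}(L,\cdot)$ and $z_{xx}(0,\cdot)-b^2/3$ are $O(\rho^{-3})$ in $L^2$. One integration by parts in $\tau$ gives $z=O(\rho^{-3})$ at $t=t_1$ and $t=t_2$.

By \eqref{nf}, \eqref{disp} and \eqref{y0}, the traces $p_x(L,\cdot)$ and $p_{xx}(0,\cdot)-b^2/3$ are $O(\rho^{-3})$ in $L^2$. The trace $p_{xx}(L,\cdot)$ is $O(\rho^{-3})$ in $L^1$ and $O(\rho^{-1})$ in $L^\infty$. Hence it is $O(\rho^{-8/3})$ in $L^{6/5}$, which embeds in $H^{-1/3}$. Finally, $\cL(w+p-z)=v^\circ v^\circ_x-vv_x$ is $O(\rho^{-n})$ in $L^1L^2$. So \eqref{wp} gives
\begin{equation}\label{wapp}
\|w+p-z\|_Z\lesssim\rho^{-8/3}.
\end{equation}
By \eqref{disp}, $\|p\|_E\lesssim\rho^{-5/2}$ and $N(p)\lesssim\rho^{-7/2}$. Now (c) follows.

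\smallskip
\emph{Proof of (d).} By (a) and \eqref{wapp}, we may replace $(v,w)$ by $(v^\circ,z-p)$. By \eqref{disp}, \eqref{dual} and \eqref{zest}, for smooth $\phi$,
\[
\Big|\int_I\big(\phi v^\circ(z-p)\big)(x,t)\,dt\Big|\lesssim\rho^{-5}(1+\rho x)^{-1/2}.
\]
So the interior term of $Q_\psi$ and the term at $x=L$ are $o(\rho^{-5})$. At $x=0$, the contribution of $p$ is negligible by \eqref{y0}. Therefore
\[
2\rho^5Q_\psi(v,w)=\int_{\rho^3I}\psi(0,s/\rho^3)\,B(s)\,\rho^2z(0,s/\rho^3)\,ds+o(1).
\]
By dominated convergence, $\rho^2z(0,s/\rho^3)$ converges uniformly to the function with Fourier transform $-\frac13\omega|\sigma|^{-2/3}\widehat{B^2}(\sigma)$. The real part of $-\omega$ is $\frac12$, and its imaginary part is odd in $\sigma$. Hence (d) holds with
\[
c_*=\frac1{12\pi}\int|\sigma|^{-2/3}\hat B(\sigma)\widehat{B^2}(\sigma)\,d\sigma .
\]
Since $\widehat{B^2}=\frac1{2\pi}\hat B*\hat B$, the integrand is nonnegative, and it is positive near $\sigma=2$. So $c_*>0$.
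\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemma \ref{modes}, every $\psi\in\cM$ has equal traces at $0$ and $L$. Take $v,w$ from Lemma \ref{burst} and $A=\pm\log\rho$. The return $Av$ tends to zero. Let $u=Av-S_I(uu_x)$, and put $\tilde w=-S_I(vv_x)$. By (c), $\|\tilde w-w\|_Z\lesssim\rho^{-8/3}$. By \eqref{bil},
\[
\|u-Av-A^2\tilde w\|_Z\lesssim|A|\rho^{-1/2}\|u-Av\|_E .
\]
This first gives $\|u-Av\|_E\lesssim A^2\rho^{-5/2}$. It then gives
\[
u=Av+A^2w+r,\qquad\|r\|_Z\lesssim|A|^3\rho^{-8/3}.
\]
Using (a)--(d), we obtain
\begin{align*}
Q_\psi(u)&=A^2Q_\psi(v)+2A^3Q_\psi(v,w)+2AQ_\psi(v,r)+Q_\psi(A^2w+r)\\
&=O(A^2\rho^{-5})+A^3\rho^{-5}\big(c_*\psi(0,t_0)+o(1)\big)+O(A^4\rho^{-31/6})+O(A^6\rho^{-16/3}).
\end{align*}
The second term dominates. Take $\eps=c_*(\log\rho)^3\rho^{-5}$ as parameter. We conclude that both functionals $\psi\mapsto\pm\psi(0,t_0)$ are tangent on every interval containing $t_0$ in its interior.

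By Lemma \ref{modes}, evaluations of $\psi(0,\cdot)$ at finitely many times in $(0,T)$ form a basis of $\cM^*$. Together with the negatives of the evaluations at nearby distinct times, they positively span $\cM^*$. Lemma \ref{brouwer} now gives $\mathrm{LC}(T)$. If $\cM=0$, that lemma applies with the empty family.
\end{proof}

\section{Large time: end of the proof of Theorem \ref{main}}

Theorem \ref{neg} gives (iii) and the small-time failure in (ii). It remains to prove $\mathrm{LC}(T)$ for some $T$ when $(\beta,L)$ is exceptional and $\kappa\notin\{1,2\}$. By Lemma \ref{brouwer} and a common time translation, it suffices to find finitely many tangent vectors, on disjoint intervals of $\R$, that positively span $\cM^*$.

\subsection*{Odd $\kappa\ge3$}
Here $\frac34\kappa^2$ is not an integer, so $\cM$ has the basis $\cos x,\Psi$. By Proposition \ref{sign}(b), there are returns $v_\pm$ with $Q_{\cos x}(v_\pm)=\pm1$. Since $\Psi(x,t+s)=\Psi(x,t)+2s\cos x$, in the dual coordinates we have
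\[
Q(v_\pm(\cdot,\cdot-s))=\pm(1,c_\pm+2s)
\]
for some constants $c_\pm$. For large $s$, the vectors $(1,c_+)$, $-(1,c_-+2s)$ and $(1,c_++4s)$ positively span $\R^2$. By \eqref{tan}, they are tangent on disjoint intervals.

\subsection*{Noninteger $\kappa$, or even $\kappa\ge4$}
Let $W\subset\cM^*$ be the linear span of the vectors $Q(v)$, over all returns $v$. Let $\cM_0\subset\cM$ be its annihilator. Both spaces are translation invariant.

Let $\psi\in\cM$, and let $\mu$ be the coefficient of $\Psi$ in $\psi$. If $\kappa\notin\N^*$, set $\mu=0$. By Lemma \ref{modes} and Proposition \ref{sign}(a), for each return $v$ the function
\[
s\mapsto Q_\psi(v(\cdot,\cdot-s))
\]
is a finite sum of purely imaginary exponentials, with mean value $\mu Q_\Psi(v)$.

Suppose that $Q_\psi\ge0$ on all returns. Then $\mu=0$, by Proposition \ref{sign}(b) when $\kappa$ is even. The function above is then nonnegative with mean zero, so it vanishes, and $\psi\in\cM_0$. This has two consequences. First, finitely many vectors $Q(v_j)$ positively span $W$. Second, no element of $\cM_0$ has a $\Psi$ component.

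There are arbitrarily large $s$ for which all the factors $e^{\lambda s}$ of Lemma \ref{modes} are as close to $1$ as we wish. Translation by such an $s$ is close to the identity on $\cM_0$. It is also close to the identity on $W$, because $W$ annihilates $\cos x$ when $\kappa$ is even. So we can move the $v_j$ to disjoint intervals, beyond any prescribed time, and keep the positive spanning property. For disjoint supports,
\[
Q\Big(\sum\sqrt{\lambda_j}\,v_j\Big)=\sum\lambda_jQ(v_j).
\]
In particular, every element of $W$ equals $Q(v')$ for some return $v'$ supported in $t\ge2$.

Now let $0\ne\psi\in\cM_0$. Choose $t_0\in(0,1)$ with $\psi(0,t_0)\ne0$. Lemma \ref{burst}(d), with a fixed large $\rho$, gives a return $v$ on $[0,1]$ with $Q_\psi(v,w)\ne0$. Choose $v'$ as above with $Q(v')=-Q(v)$. Choose $I=[0,T]$, with $T\ge4$, containing both supports.

The returns $v_\pm=v'\pm v$ satisfy $Q(v_\pm)=0$. They have the same second-order term
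\[
\tilde w=-S_I(vv_x+v'v'_x),
\]
which equals $w$ on $[0,1]$. Therefore
\[
Q_\psi(v_+,\tilde w)-Q_\psi(v_-,\tilde w)=2Q_\psi(v,w)\ne0 .
\]
By \eqref{tan}, some tangent vector $e$ has $e(\psi)>0$.

Since $\psi$ was arbitrary, finitely many tangent vectors have restrictions that positively span $\cM_0^*$. Translating them as above, we make their intervals disjoint from each other and from those of the $v_j$. Together with the $Q(v_j)$, they positively span $\cM^*$. Indeed, if all these vectors are nonpositive at some $\psi$, then $\psi$ annihilates $W$. So $\psi\in\cM_0$, and hence $\psi=0$.

Thus $\mathrm{LC}(T)$ holds for some $T$. Let $T_*$ be the infimum of such times. Theorem \ref{neg}(a) gives $T_*>0$, and (ii) follows. \qed

\end{document}
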